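\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\g{\mathfrak{g}}
\newcommand\n{\mathfrak{n}}
\newcommand\fgl{\mathfrak{gl}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\cF{\mathcal{F}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\bU{\mathbf{U}}
\newcommand\bc{\mathbf{c}}
\newcommand\one{\mathbf{1}}
\newcommand\e{\varepsilon}
\newcommand\la{\lambda}
\newcommand\bl{\bar\lambda}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
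\newtheorem{example}[theo]{Example}

\begin{document}

\title[Extensions of simple $W(n)$-modules]{Extensions of simple modules over the Lie superalgebra of superderivations of the Grassmann algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W(n)$, $n\geq 3$, be the simple Cartan type Lie superalgebra of superderivations of the Grassmann algebra $\Lambda(n)$. We determine in closed form the group $\Ext^1$ between any two simple finite-dimensional $W(n)$-modules. Most arrows of the resulting quiver are counted by a Pieri rule. The others form a doubled chain through the atypical modules, one family of arrows that is present in every rank, and further families that exist only for $n=3$ and $n=4$.

We give two applications. No block of the category of finite-dimensional $\fgl(n)$-semisimple $W(n)$-modules is Koszul. Shomron's conjecture, that all blocks not containing the trivial module are equivalent, is false for every $n\geq 3$.
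\end{abstract}

\maketitle \thispagestyle{empty}

\section*{Introduction}

Finite-dimensional modules over a simple Lie superalgebra are rarely semisimple. Once the simple modules are classified, the next task is to find the extensions between them. For classical Lie superalgebras this has been studied extensively. Germoni described the indecomposable modules over $\fsl(1|n)$ \cite{Ge98}, Brundan and Stroppel identified the blocks of $GL(m|n)$ with module categories over Koszul diagram algebras \cite{BS12}, and extension graphs in the orthosymplectic and queer cases are studied in \cite{Go,GS20}.

Much less is known for the Cartan type series, whose basic member is $W(n)$ \cite{Kac77}. Its simple modules were classified by Bernstein and Leites \cite{BL83}, and its induced modules were described by Serganova \cite{S05}. Bagci, Kujawa and Nakano computed its relative cohomology ring \cite{BKN08}. The work closest to ours is that of Shomron \cite{Sh02}. He found the blocks, proved that they are wild for $n\geq3$, and computed $\Ext^1$ between simple modules with nonintegral weights whose degrees differ by one. He also conjectured that all blocks not containing the trivial module are equivalent. More recently, Calixto and Hoyt \cite{CH22} introduced a category of tensor modules over $W(\infty)$ and asked whether it is Koszul. They identified the extension groups between simple modules as the obstacle, and noted that computing them is a very hard problem already in finite rank.

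In this paper we solve the finite rank problem for $\Ext^1$, for all $n\geq 3$ and all pairs of simple modules (Theorem~\ref{main} and Corollary~\ref{loops}). The main point is a vanishing theorem: if the degrees of two simple modules of tensor fields differ by three or more, then there are no extensions between them. When the degrees differ by two, extensions exist only in a short list of cases. One family in this list is an odd analog of the cocycles of Lecomte and Ovsienko on symmetric tensor fields \cite{LO00}. The others occur only for $W(3)$ and $W(4)$, and for $W(4)$ only at integral and half-integral weights.

As in the work of Feigin and Fuchs on vector fields on the line \cite{FF80}, we begin by passing to the homology of the positive part of $W(n)$. A reduction of this kind is also used for Cartan type Lie algebras in positive characteristic \cite{BNW09,Ma26}. In Section~\ref{sec:cocycles} we replace a cocycle by its highest weight matrix coefficient. This gives linear equations in which the highest weight appears only through the coefficients, and in Section~\ref{sec:tensor} we solve them for all $n$ at once. The atypical modules are treated in Section~\ref{sec:proof}. In Section~\ref{sec:koszul} we use the quiver to prove that no block is Koszul (Theorem~\ref{koszul}), which answers the finite rank form of the question in \cite{CH22}. In Section~\ref{sec:blocks} we disprove Shomron's conjecture for every $n\geq3$ (Theorem~\ref{shomron}).

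We do not compute the higher extension groups. The following problems remain.
\begin{enumerate}
\item What are the relations in the quiver?
\item Can the blocks attached to two distinct classes in $\C/\Z$ ever be equivalent?
\item What are the quivers of $S(n)$, $\tilde S(n)$ and $H(n)$?
\end{enumerate}

\section{The Lie superalgebra $W(n)$ and its simple modules}

\subsection*{Notation:} We work over $\C$ and fix $n\geq3$. For a statement $P$, the symbol $[P]$ is $1$ if $P$ is true and $0$ otherwise. Weights of $\fgl(n)$ are written $\la=\sum\la_i\e_i$. We put $|\la|=\sum\la_i$, $\bl_i=\la_i+1$, $\e_I=\sum_{i\in I}\e_i$ and $\one=\e_1+\dots+\e_n$. The set of dominant weights is $P^+=\{\la\in\C^n\mid \la_i-\la_{i+1}\in\Z_{\geq0}\}$, and $V(\la)$ is the simple $\fgl(n)$-module with highest weight $\la\in P^+$.

\subsection{The superalgebra}
Let $V$ have basis $\xi_1,\dots,\xi_n$, let $\Lambda=\Lambda(V)$, and let $\g=W(n)=\bigoplus_{k=-1}^{n-1}\g^k$, where $\g^k=\Lambda^{k+1}\otimes V^*$. We identify $\g^0$ with $\fgl(n)$ by $E_{ij}=\xi_i\partial_j$, and we set
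\[
\n=\bigoplus_{k>0}\g^k,\qquad \g^{\geq}=\g^0\oplus\n,\qquad \g^{\leq}=\g^{-1}\oplus\g^0 .
\]
The subalgebra $\n$ is generated by $\g^1\cong V(\theta)\oplus V$, where $\theta=\e_1+\e_2-\e_n$. The space $\g^1$ is spanned by the elements $\mu_{ab}^c=\xi_a\xi_b\partial_c$, and we write $h_{ab}=\mu_{ab}^b$. For $f,f'\in\Lambda^2$ we have
\begin{equation}\label{brackets}
[E_{ij},\mu_{ab}^c]=\delta_{ja}\mu_{ib}^c+\delta_{jb}\mu_{ai}^c-\delta_{ic}\mu_{ab}^j,\qquad
[f\partial_i,f'\partial_j]=f\partial_i(f')\partial_j+f'\partial_j(f)\partial_i .
\end{equation}

Let $\widetilde\cF$ be the category of finite-dimensional $\g$-modules, and let $\cF$ be the full subcategory of modules that are semisimple over $\g^0$. The \emph{degree} of a vector is its eigenvalue for the Euler element $\sum E_{ii}$. Each of these categories is a sum of two copies exchanged by the parity shift \cite{Sh02}. We work in one copy and suppress parity. The blocks $\cF_t\subset\widetilde\cF_t$ are then indexed by $t\in\C/\Z$, and consist of the modules with weights in $t\one+\Z^n$ \cite{Sh02}. Unless stated otherwise, $\Ext$ is taken in $\cF$.

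\subsection{Modules of tensor fields}
For $\la\in P^+$ let $\cT(\la)=\Coind_{\g^\geq}^{\g}V(\la)=\Lambda\otimes V(\la)$. The subspace $\g^{-1}$ acts on the first factor, and
\begin{equation}\label{action}
\mu_{ab}^c(g\otimes y)=\mu_{ab}^c(g)\otimes y+\xi_ag\otimes E_{bc}y-\xi_bg\otimes E_{ac}y .
\end{equation}
Put $\omega_k=k\e_1$ and $\omega_{-1-k}=-\one-k\e_n$ for $k\geq0$. The weights $\omega_k$, $k\in\Z$, are called \emph{atypical}, and the other dominant weights are \emph{typical}. We will often use the following observation:
\begin{equation}\label{atyp}
\text{if $\la\in P^+$ and, for some $a$, $\la_x=-[x<a]$ for all $x\neq a$, then $\la$ is atypical.}
\end{equation}
Define $\la^\vee$ by $\la^\vee_i=-1-\la_{n+1-i}$, so that $\omega_k^\vee=\omega_{-1-k}$. The next theorem is from \cite{BL83,S05}.

\begin{theo}[Bernstein, Leites; Serganova]\label{BL}
The module $\cT(\la)$ has a simple socle $L(\la)$, which contains $1\otimes V(\la)$. The modules $L(\la)$, $\la\in P^+$, are the pairwise nonisomorphic simple objects of $\cF$. If $\la$ is typical, then $L(\la)=\cT(\la)$. For $L_k:=L(\omega_k)$ there are exact sequences
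\begin{equation}\label{deRham}
0\to L_k\to\cT(\omega_k)\to L_{k+1}\to0\qquad(k\in\Z).
\end{equation}
Moreover $L_0=\C$, $\cT(\la)^*\cong\cT(\la^\vee)$ and $L_k^*\cong L_{-k}$.
\end{theo}

\section{The Ext quiver}

For $\la,\nu\in P^+$ let $m(\la,\nu)$ be the multiplicity of $V(\nu)$ in $V(\theta)\otimes V(\la)$. Applying the Pieri rule to $\Hom_{\g^0}(\Lambda^2\otimes V(\la),V\otimes V(\nu))$ gives
\begin{equation}\label{pieri}
m(\la,\nu)=\begin{cases}
[\la+\e_i+\e_j\in P^+]&\text{if $\nu-\la=\e_i+\e_j-\e_k$ with $i,j,k$ distinct},\\
\#\{j\neq i\mid \nu+\e_j\in P^+\}-1&\text{if }\nu-\la=\e_i,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{defin}
Let $\cS$ be the set of the following pairs $(\la,\nu)$ of dominant weights.
\begin{enumerate}[(S1)]
\item $\la=t\one+\e_1+\dots+\e_k$ and $\nu=\la+\e_{k+1}+\e_{k+2}$, where $t\in\C$ and $0\leq k\leq n-2$.
\item For $n=3$: $\nu=\la+\e_i+\e_{i+1}$, where $i\in\{1,2\}$ and $\la_i=\la_{i+1}$.
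\item For $n=4$: $\la=(t,t,t,-t)$ and $\nu=(t+1,t+1,t+1,-t-1)$, where $2t\in\Z_{>0}$, together with the dual pairs $(\nu^\vee,\la^\vee)$.
\end{enumerate}
\end{defin}

\begin{theo}\label{main}
Let $\la,\nu$ be typical weights and let $j,k\in\Z$. Then
\begin{enumerate}[(1)]
\item $\dim\Ext^1(L(\la),L(\nu))=m(\la,\nu)+[(\la,\nu)\in\cS]$;
\item $\dim\Ext^1(L_k,L(\nu))=m(\omega_k,\nu)+[k=-1\text{ and }\nu=-\one+\e_1+\e_2]$;
\item $\dim\Ext^1(L(\la),L_k)=m(\la,\omega_{k-1})+[k=1\text{ and }\la=-\e_{n-1}-\e_n]$;
\item $\dim\Ext^1(L_k,L_j)=[\,|j-k|=1\,]$.
\end{enumerate}
\end{theo}

\begin{cor}\label{loops}
The Ext quiver of $\widetilde\cF$ is obtained from that of $\cF$ by adding one loop at each typical vertex.
\end{cor}

\begin{example}
If $\la$ is far from the walls of $P^+$, then there is one arrow from $\la$ to each $\la+\e_i+\e_j-\e_k$ with $i,j,k$ distinct, there are $n-2$ arrows to each $\la+\e_i$, and no other arrows leave $\la$. At the other extreme, for $t\notin\Z$ exactly two arrows leave $t\one$. They end at $t\one+\theta$ and $t\one+\e_1+\e_2$. \hfill$\bigcirc$
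\end{example}

\section{Cocycles}\label{sec:cocycles}

\begin{lem}\label{shapiro}
For $M\in\cF$ we have $\Ext^i(M,\cT(\nu))\cong\Hom_{\g^0}(H_i(\n,M),V(\nu))$.
\end{lem}
\begin{proof}
Restriction and coinduction are exact adjoint functors, so we may compute $\Ext^i(M,V(\nu))$ among finite-dimensional $\g^0$-semisimple $\g^\geq$-modules. For large $D$, the Chevalley--Eilenberg resolution of $M$, divided by its part of degree greater than $D$, is a projective resolution in the subcategory of modules of degree at most $D$.
\end{proof}

Thus $\Ext^1(M,\cT(\nu))$ is the space of \emph{cocycles} modulo \emph{coboundaries}. A cocycle is a $\g^0$-map $\bc:\n\otimes M\to V(\nu)$ such that
\begin{equation}\label{cocycle}
\bc([u,u']\otimes z)=\bc(u\otimes u'z)-(-1)^{\bar u\bar u'}\bc(u'\otimes uz).
\end{equation}
The coboundaries are the maps $u\otimes z\mapsto\mathbf b(uz)$, where $\mathbf b:M\to V(\nu)$ is a $\g^0$-map. A cocycle is determined by its restriction to $\g^1\otimes M$, since $\g^1$ generates $\n$.

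\begin{lem}\label{degone}
Let $\la,\nu\in P^+$ and $d=|\nu|-|\la|$. Then $\Ext^1(L(\la),\cT(\nu))=0$ unless $d\in\Z_{>0}$, and for $\la=0$ it vanishes unless $d=1$. If $d=1$, its dimension is
\[
m(\la,\nu)+[(\la,\nu)=(\omega_k,\omega_{k+1})\text{ for some }k].
\]
\end{lem}
\begin{proof}
The first assertions follow by comparing degrees. Let $d=1$. Every $\g^0$-map $\g^1\otimes V(\la)\to V(\nu)$ is a cocycle. The module $L(\la)$ is generated over $\n$ by $V(\la)$, so its component $L'$ of degree $|\la|+1$ is a quotient of $\g^1\otimes V(\la)$. The required dimension is therefore the multiplicity of $V(\nu)$ in $\g^1\otimes V(\la)$ minus its multiplicity in $L'$. By Theorem~\ref{BL}, $L'=V\otimes V(\la)$, except that $V(\omega_{k+1})$ must be removed when $\la=\omega_k$ and $k\neq-1$.
\end{proof}

Now let $M=\cT(\la)$, and put $\gamma=\nu-\la$ and $d=|\gamma|$. Let $v$ be a highest weight vector of $V(\la)$, and let $\eta$ be the functional on $V(\nu)$ that takes the coefficient of a highest weight vector. The \emph{coefficient} of a $\g^0$-map $\bc:F\otimes V(\la)\to V(\nu)$ is the functional $\phi(f)=\eta\,\bc(f\otimes v)$ on $F$. It is supported in weight $\gamma$. It determines $\bc$, because $\eta$ vanishes on the image of the lowering operators and $F\otimes v$ generates $F\otimes V(\la)$ under these operators. We have
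\begin{equation}\label{transfer}
\eta\,\bc(f\otimes E_{ij}v)=\delta_{ij}\la_i\,\phi(f)-[i>j]\,\phi(E_{ij}f).
\end{equation}
If $i>j$ and $\la_i=\la_j$, then $E_{ij}v=0$. If $i<j$ and $\nu_i=\nu_j$, then $\eta E_{ij}=0$. Hence
\begin{equation}\label{integ}
\phi\circ E_{ij}=0\quad\text{if $i>j$ and $\la_i=\la_j$, or if $i<j$ and $\nu_i=\nu_j$.}
\end{equation}

Let $\phi$ be the coefficient of a cocycle, so that $F=\n\otimes\Lambda$. For $\mu,\mu'\in\g^1$ and $g\in\Lambda^{d-2}$, put $\Phi(\mu',\mu,g)=\eta\,\bc(\mu'\otimes\mu(g\otimes v))$. Then \eqref{cocycle} gives
\begin{equation}\label{master}
\Phi(\mu',\mu,g)+\Phi(\mu,\mu',g)=\phi([\mu,\mu']\otimes g),
\end{equation}
which we call the \emph{equation of $(\mu,\mu',g)$}. By \eqref{action} and \eqref{transfer},
\begin{equation}\label{Phi}
\Phi(\mu',\mu_{ab}^c,g)=\phi(\mu'\otimes D_{ab}^cg)-[b>c]\,\phi([E_{bc},\mu']\otimes\xi_ag)+[a>c]\,\phi([E_{ac},\mu']\otimes\xi_bg).
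\end{equation}
Here, for a monomial $g$ and $c\neq a,b$,
\begin{gather*}
D_{ab}^cg=\sigma(a,b;c)\,\mu_{ab}^c(g),\qquad \sigma(a,b;c)=1-[a>c]-[b>c],\\
D_{ab}^bg=\bigl(\la_b+[\xi_b\text{ divides }g,\text{ or }b<a]\bigr)\,\xi_ag .
\end{gather*}
Note that $\sigma(a,b;c)=\pm1$ unless $c$ lies between $a$ and $b$. The linear equations of the next section are obtained by substituting \eqref{brackets} and \eqref{Phi} into \eqref{master}, and we indicate the triple used in each case.

By the Pieri rule, a nonzero $\g^0$-map $\mathbf b:\cT(\la)\to V(\nu)$ exists exactly when $\gamma=\e_I$ for some set $I$. It is then unique up to a scalar. Let $\langle g\rangle$ denote the coefficient of the monomial $\xi_I=\prod_{i\in I}\xi_i$ in $g\in\Lambda$. The coboundary of $\mathbf b$ has coefficient
\begin{equation}\label{cobound}
\phi(\mu_{ab}^c\otimes g)=\langle D_{ab}^cg\rangle .
\end{equation}

For $d=2$ the equations \eqref{master} are also sufficient.

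\begin{lem}\label{converse}
Let $d=2$, and let $\bc:\g^1\otimes V\otimes V(\la)\to V(\nu)$ be a $\g^0$-map. If its coefficient can be extended to $\g^2$ so that \eqref{master} holds, then $\bc$ extends to a cocycle.
\end{lem}
\begin{proof}
The left side of \eqref{master} is the coefficient of a $\g^0$-map $S^2(\g^1)\otimes V(\la)\to V(\nu)$. By hypothesis this map factors through $\g^2\otimes V(\la)$, which defines $\bc$ there. The remaining cases of \eqref{cocycle} hold for reasons of degree.
\end{proof}

\section{Extensions between modules of tensor fields}\label{sec:tensor}

In this section we prove the following result, where $d=|\nu|-|\la|$.

\begin{theo}\label{tensor}
\leavevmode
\begin{enumerate}[(1)]
\item If $d=2$ and $\la,\nu$ are typical, then $\dim\Ext^1(\cT(\la),\cT(\nu))=[(\la,\nu)\in\cS]$. Moreover, $\Ext^1(\cT(-\one),\cT(-\one+\e_1+\e_2))\neq0$.
\item Let $d\geq3$, $\la\neq-\one$ and $\nu\neq0$. Then $\Ext^1(\cT(\la),\cT(\nu))=0$, unless $(\la,\nu)$ is one of the pairs $(\omega_{-2},-\one+\e_1+\e_2)$ and $(-\e_{n-1}-\e_n,\omega_1)$. For these pairs its dimension is at most $1$.
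\end{enumerate}
\end{theo}

Replacing $(\la,\nu)$ by $(\nu^\vee,\la^\vee)$ preserves the extension group and the statement of the theorem, and reverses the coordinates of $\gamma$. We refer to this as \emph{duality}.

Until Section~\ref{sec:exist} we assume that either $d=2$ and $\la,\nu$ are typical, or $d\geq3$, $\la\neq-\one$ and $\nu\neq0$. Let $\bc$ be a cocycle with coefficient $\phi$. If $\bc\neq0$, then $\gamma$ is a weight of $\g^1\otimes\Lambda^{d-1}$. So either some coordinate of $\gamma$ equals $2$, or $\gamma=\e_I-\e_e$ with $e\notin I$, or $\gamma=\e_I$.

\subsection{A coordinate of $\gamma$ equals $2$}

\begin{lem}\label{type2}
If $\gamma_a=2$ for some $a$, then $\bc=0$.
\end{lem}
\begin{proof}
Let $\Lambda'\subset\Lambda$ and $\g'\subset\g$ be the subalgebras in the variables $\xi_z$, $z\neq a$, and let $\fgl'=\g'\cap\g^0$. For reasons of weight, $\bc$ is determined by $\psi(E\otimes g)=\phi(\xi_aE\otimes\xi_ag)$, where $E\in\fgl'$ and $g\in\Lambda'$. The elements $\xi_aE$ anticommute.

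Suppose $\bc\neq0$. Choose $b,x,K$ with $\psi(E_{bx}\otimes\xi_K)\neq0$, taking $b=x$ if this is possible. For $z\neq a$ put $\ell_z=\la_z+[z\in K\text{ or }z<a]$. If $b=x$, the equation of $(h_{ax},h_{az},\xi_K)$ is
\[
\ell_z\,\psi(E_{xx}\otimes\xi_K)+\ell_x\,\psi(E_{zz}\otimes\xi_K)=0 .
\]
Taking first $z=x$, we see that all $\ell_z$ vanish. If $b\neq x$, the equation of $(\mu_{ab}^x,h_{az},\xi_K)$ gives $\ell_z=[b>x](\delta_{zx}-\delta_{zb})$. Therefore either
\[
\la_z=-[z\in K\text{ or }z<a]\ \text{ for all }z\neq a,\qquad\text{or}\qquad \nu_z=-[z\notin K\text{ and }z<a]\ \text{ for all }z\neq a .
\]
If $d=2$, then $K=\emptyset$, and $\la$ or $\nu$ is atypical by \eqref{atyp}. If $1<a<n$, then dominance forces $\la=-\one$ or $\nu=0$. By duality we are left with the case $d\geq3$, $a=1$.

Let $Y\subset V(\la)$ be the $\la_1$-eigenspace of $E_{11}$, and put $T_j=\Lambda'^{\,j}\otimes Y$ and $m=d-2\geq1$. For $E\in\fgl'$, $\mu\in\g'\cap\g^1$, $p>1$ and $t\in T_j$, formula \eqref{action} gives
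\[
(\xi_1E)t=\xi_1(Et),\qquad(\xi_1E)(\xi_1t)=0,\qquad\mu(\xi_1t)=-\xi_1(\mu t),\qquad h_{p1}(\xi_1t)=-\bl_1\xi_1\xi_pt .
\]
Define $\Psi(E\otimes t)=\bc(\xi_1E\otimes\xi_1t)$ for $t\in T_m$. Then $\Psi\neq0$, so $m\leq n-1$. The element $Z=\sum_{z>1}E_{zz}$ acts on $T_m$ by the scalar $\zeta=m+\sum_{z>1}\la_z$. Put $\tau(t)=\Psi(Z\otimes t)$. Applying \eqref{cocycle} to $\xi_1E$, $\xi_1Z$ and $t$, we get
\[
\zeta\,\Psi(E\otimes t)+\tau(Et)=0 .
\]
For $E=Z$ this gives $\zeta\tau=0$, and hence $\zeta^2\Psi=0$. Thus $\zeta=0$ and $\tau(\fgl'\,T_m)=0$.

Now let $t\in T_{m-1}$. Since $[\xi_1Z,\mu]=\xi_1\mu$, equation \eqref{cocycle} gives $\bc(\xi_1\mu\otimes\xi_1t)=-\tau(\mu t)$. Since $[\xi_1E,h_{p1}]=-\xi_1\xi_pE$, it then gives
\begin{equation}\label{last}
\bl_1\Psi(E\otimes\xi_pt)=-\tau\bigl((\xi_pE)t\bigr).
\end{equation}
If $\tau=0$, then $\bl_1=0$. Suppose $\tau\neq0$. For $t=g\otimes y$ we have $(\xi_pZ)t=-\xi_pt-\sum_{q>1}\xi_qg\otimes E_{pq}y$ and $\sum_{q>1}E_{pq}(\xi_qg)=(n-m)\xi_pg$. As $\tau$ vanishes on $\fgl'\,T_m$, we obtain $\tau((\xi_pZ)t)=(n-m-1)\tau(\xi_pt)$. Now \eqref{last} with $E=Z$ gives $\bl_1=m+1-n$.

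In both cases $\la_1\leq-1$. Together with $\zeta=0$ and $m\leq n-1$, this forces $\la=-\one$, a contradiction.
\end{proof}

\subsection{The case $\gamma=\e_I-\e_e$}
Here $|I|=d+1$. Define numbers $u_{ab}$ and $w_{abc}$, symmetric in their indices $a,b,c\in I$, by
\[
\phi(\mu_{ab}^e\otimes g)=u_{ab}\langle\xi_a\xi_bg\rangle,\qquad\phi(\xi_a\xi_b\xi_c\partial_e\otimes g)=w_{abc}\langle\xi_a\xi_b\xi_cg\rangle .
\]
The $u_{ab}$ determine $\bc$. Let $a,b,c\in I$ be distinct, and let $g$ be the monomial with $\langle\xi_a\xi_b\xi_cg\rangle=1$. The equations of $(h_{ax},\mu_{bc}^e,g)$ for $x\notin\{a,b,c,e\}$, for $x=b$ and for $x=e$ are
\begin{align}
(\la_x+[x\in I\text{ or }x<a])\,u_{bc}&=0,\label{B1}\\
(\la_b+[b<a])\,u_{bc}-[a>b]\,u_{ac}-[b>e]\,u_{ab}&=w_{abc},\label{B2}\\
(\la_e+[e<a])\,u_{bc}+[c>e]\,u_{ac}+[b>e]\,u_{ab}&=-w_{abc}.\label{B3}
\end{align}
For $x\notin I\cup\{e\}$, the equation of $(\mu_{ax}^e,\mu_{bc}^x,g)$ is
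\begin{equation}\label{B4}
[x>e]\,u_{bc}+[c>x]\,u_{ac}+[b>x]\,u_{ab}=-w_{abc}.
\end{equation}

\begin{lem}\label{typeB}
If $\gamma=\e_I-\e_e$ and a nonzero cocycle exists, then $(\la,\nu)$ is of type \textup{(S3)} and the cocycle is unique up to a scalar.
\end{lem}
\begin{proof}
First let $d\geq3$, and suppose $u_{bc}\neq0$. Take distinct $p,q\in I\setminus\{b,c\}$. By \eqref{B1}, $\la_p=\la_q=-1$, so $\nu_p=\nu_q=0$. By dominance every index between $p$ and $q$ lies in $I$. Thus $\sigma(p,q;x)\neq0$ for all $x\notin I$. For such $x$, the equation of $(\mu_{bc}^e,\mu_{pq}^x,\xi_x\xi_{I\setminus\{b,c,p,q\}})$ is
\[
\sigma(p,q;x)\,u_{bc}+\delta_{xe}\,\sigma(b,c;e)\,u_{pq}=0 .
\]
Hence $I\cup\{e\}=\{1,\dots,n\}$ and $u_{pq}\neq0$. By \eqref{B1}, $\la_x=-1$ for all $x\in I$, so $e\in\{1,n\}$. By duality we may assume $e=n$. One of the two pairs $\{b,c\}$, $\{p,q\}$ does not contain $1$, say $\{b,c\}$. Adding \eqref{B2} and \eqref{B3} with $a=1$ gives $(\la_n-1)u_{bc}=0$. This is impossible, since $\la_n\leq-1$.

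Now let $d=2$ and $I=\{a<b<c\}$. By duality we may assume $e>b$. Write $u_a=u_{bc}$, $u_b=u_{ac}$, $u_c=u_{ab}$, $w=w_{abc}$ and $\chi=[c>e]$. Taken for all orderings of $I$, equations \eqref{B2} and \eqref{B3} read
\begin{equation}\label{B5}
\begin{aligned}
w&=\la_bu_a=\la_cu_a-\chi u_b=\la_cu_b-\chi u_a=\bl_au_b-u_a=\bl_au_c-u_a=\bl_bu_c-u_b,\\
-w&=\la_eu_a+\chi u_b=\la_eu_b+\chi u_a=(\la_e+\chi)u_c .
\end{aligned}
\end{equation}
If $u_a=u_b=0$, then $w=0$ and $u_c\neq0$. In that case \eqref{B1} and \eqref{B5} give $\la_x=-[x<c]$ for all $x\neq c$, so $\la$ is atypical. Hence $(u_a,u_b)\neq(0,0)$, and therefore $\la_c+\la_e=0$. Dominance now gives $\la_a\geq\la_b\geq\max(\la_c,\la_e)\geq0$. It follows from \eqref{B5} that $u_b=u_c$ and $w=\la_bu_c$. We have $u_c\neq0$, since otherwise $w=u_a=u_b=0$. Normalize $u_b=u_c=1$.

If $\chi=1$, then $\la_e\geq0$, and the last equation in \eqref{B5} gives $\la_b+\la_e+1=0$, which is absurd. So $\chi=0$ and $w=\la_b=\la_c=-\la_e\geq0$. If $w=0$, then $u_a=\bl_a\neq0$, and \eqref{B1} shows that $\la_x=-[x<a]$ for all $x\neq a$, so $\la$ is atypical. If $w>0$, then $u_a=1$ and $\la_a=w$. The left side of \eqref{B4} is nonnegative, so no index $x$ lies outside $I\cup\{e\}$. Thus $n=4$ and $\la=(w,w,w,-w)$.
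\end{proof}

\subsection{The case $\gamma=\e_I$}
Here $|I|=d$. Let $O$ be the complement of $I$. The cocycle is determined by numbers $p_a^x$ (for $a\in I$, $x\neq a$) and $r_{ab}^x=r_{ba}^x$ (for $a,b\in I$, $x\in O$), defined by
\[
\phi(h_{ax}\otimes g)=p_a^x\langle\xi_ag\rangle,\qquad\phi(\mu_{ab}^x\otimes\xi_xg)=r_{ab}^x\langle\xi_a\xi_bg\rangle .
\]
We set $r_{ab}^x=0$ for $x\in I$, and $p_x^y=0$ for $x\in O$. By \eqref{cobound}, the coboundary has
\[
p_a^x=\ell_a^x:=\la_x+[x\in I\text{ or }x<a],\qquad r_{ab}^x=\sigma(a,b;x)\quad(x\in O).
\]
To \emph{normalize} one of these numbers to zero means to subtract a suitable multiple of the coboundary.

Fix $a<b$ in $I$, and let $g$ be the monomial with $\langle\xi_a\xi_bg\rangle=1$. For $x\neq a,b$ write $r^x=r_{ab}^x$ and $w^x=\phi(\xi_a\xi_b\xi_x\partial_x\otimes g)$. The equations of $(\mu_{ab}^x,h_{xa},g)$ and $(\mu_{ab}^x,h_{xb},g)$ are
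\begin{equation}\label{E}
\begin{aligned}
w^x&=\bl_ar^x+p_b^x-p_b^a+p_x^a=\bl_br^x+p_a^x-p_a^b+p_x^b&&(x>b),\\
w^x&=\bl_ar^x+p_b^x=\la_br^x+p_b^x&&(a<x<b),\\
w^x&=\la_ar^x+p_a^x+p_b^a-p_x^a=\la_br^x+p_b^x+p_a^b-p_x^b&&(x<a).
\end{aligned}
\end{equation}
Since $\bl_a\neq\la_b$, it follows that
\begin{equation}\label{between}
r^x=0\quad\text{and}\quad w^x=p_b^x\qquad\text{for }a<x<b .
\end{equation}
Let $x,y\neq a,b$. The equation of $(h_{ax},h_{by},g)$ is $\ell_b^yp_a^x-\ell_a^xp_b^y+\delta_{xy}[a<x<b]\,r^x=0$. Together with \eqref{between} and the equation of $(h_{ab},h_{ba},g)$, this gives
\begin{equation}\label{A}
\ell_b^y\,p_a^x=\ell_a^x\,p_b^y,\qquad\bl_a\,p_a^b=\bl_b\,p_b^a .
\end{equation}
The equations of $(h_{ab},h_{bx},g)$ and $(h_{ax},h_{ba},g)$ are
\begin{equation}\label{C}
w^x=\ell_b^xp_a^b-\la_bp_b^x-[x<b]\,r^x=\ell_a^xp_b^a-\bl_ap_a^x+p_b^x-[x<a]\,r^x .
\end{equation}
By \eqref{between} they imply
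\begin{equation}\label{D}
\bl_ap_a^x-\bl_bp_b^x=\ell_a^xp_b^a-\ell_b^xp_a^b .
\end{equation}
Equations \eqref{A} and \eqref{D} are symmetric in $a$ and $b$. Comparing \eqref{E} with \eqref{C}, we also see that
\begin{equation}\label{R}
\text{if all the $p$'s vanish and $r_{ab}^x\neq0$, then $\la_a=\la_b=-1$.}
\end{equation}

\begin{lem}\label{rzero}
If $d\geq3$ and all the $p$'s vanish, then $\bc=0$.
\end{lem}
\begin{proof}
Let $a,b,c\in I$ be distinct, in any order, and suppose $r_{ab}^x\neq0$. Then $\la_a=\la_b=-1$, and $x$ is not between $a$ and $b$. If $\langle\xi_a\xi_bg\rangle=1$, then
\[
\phi\bigl(E_{xb}(\mu_{ab}^x\otimes\xi_bg)\bigr)=p_a^x-p_a^b+r_{ab}^x\neq0 .
\]
By \eqref{integ} and dominance, $\la_x\leq-2$ if $x>a,b$, and $\la_x=\nu_x\geq1$ if $x<a,b$.

The elements $\mu_{ab}^x$ and $h_{cx}+h_{ca}$ anticommute. Their equation with $\xi_x\xi_{I\setminus\{a,b,c\}}$ is
\[
(\bl_x+\la_a+[a<c])\,r_{ab}^x=([a<c]-[b>x])\,r_{bc}^x .
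\]
The left side equals $(\la_x+[a<c])\,r_{ab}^x$, which is nonzero. Hence $r_{bc}^x\neq0$ and $[a<c]\neq[b>x]$. The same argument applied to $(c,b,a)$ gives $[c<a]\neq[b>x]$, a contradiction.
\end{proof}

\begin{lem}\label{typeI3}
Theorem~\ref{tensor}(2) holds when $\gamma=\e_I$.
\end{lem}
\begin{proof}
First suppose $\la_x=-1$ for all $x\in I$. By dominance $I$ is an interval, and $O\neq\emptyset$ because $\la\neq-\one$. Let $z\in O$. The number $\ell_a^z$ does not depend on $a$. It is nonzero, because $\la_z\leq-1$ if $z$ lies above $I$, and $\la_z=\nu_z\geq0$ if $z$ lies below $I$. By \eqref{A}, $p_a^z$ does not depend on $a$, and we normalize it to zero. Given $b$ and $y$, choose $a\in I\setminus\{b,y\}$. Then \eqref{A} gives $p_b^y=0$, so Lemma~\ref{rzero} applies.

Now suppose $\bl_z\neq0$ for some $z\in I$. By \eqref{A}, $p_a^z$ does not depend on $a\in I\setminus\{z\}$, and we normalize it to zero. Then \eqref{A} gives $p_z^a=0$ for $a\in I$. For $b\neq z$ it also gives $p_b^y=0$, provided that $I\setminus\{z,b,y\}$ is nonempty. Next, \eqref{D} for the pair $\{a,z\}$ gives
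\begin{equation}\label{az}
\bl_zp_z^x=\bl_ap_a^x\qquad(x\neq a,z),
\end{equation}
so $p_z^x=0$ for $x\in O$. Thus all the $p$'s vanish, except possibly $p_a^b$ and $p_b^a$ in the case $I=\{a,b,z\}$, $a<b$. In this case \eqref{D} with $x=z$ shows that $p_a^b=p_b^a=:s$. If $s=0$, then Lemma~\ref{rzero} applies. So the extension group has dimension at most $1$.

Suppose $s\neq0$. By \eqref{az}, $\la_a=\la_b=-1$, so $z$ is not between $a$ and $b$. By \eqref{C}, $w^z=\bl_zs$, while \eqref{E} gives $w^z=-s$ if $z>b$ and $w^z=s$ if $z<a$. Hence $\la_z=-2$ in the first case and $\la_z=0$ in the second. For $y\in O$, equation \eqref{A} for the pair $\{a,z\}$ gives $\ell_z^ys=\ell_a^bp_z^y=0$, that is, $\la_y=-[y<z]$. Dominance of $\la$ and $\nu$ now leaves only the two pairs in the theorem.
\end{proof}

When $d=2$, so that $I=\{a<b\}$, there are just two more families of equations of weight $\gamma$. For distinct $x,y\in O$, the equations of $(\mu_{ab}^x,h_{xy},1)$ and $(\mu_{ax}^y,\mu_{by}^x,1)$ are
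\begin{align}
w^y&=(\la_y+[y<x])\,r^x-[y<x]\,r^y+[x<b]\,p_b^y+[x<a]\,p_a^y,\label{G}\\
w^x-w^y&=[x>y](p_b^x-p_b^y)+[x<y](p_a^x-p_a^y)-[y<a]\,r^x+[x<b]\,r^y.\label{H}
\end{align}

\begin{lem}\label{typeI2}
Let $\gamma=\e_a+\e_b$ with $a<b$. If $\Ext^1(\cT(\la),\cT(\nu))\neq0$, then this space has dimension $1$ and $(\la,\nu)$ is of type \textup{(S1)} or \textup{(S2)}.
\end{lem}
\begin{proof}
\emph{Case 1: there is an index $z$ with $a<z<b$.} By duality we may assume $\la_z\neq-1$, that is, $\ell_b^z\neq0$. Normalize $p_b^z=0$. Then $p_a^x=0$ for $x\in O$ by \eqref{A}, and $p_a^b=0$ by \eqref{between} and \eqref{C}. Equations \eqref{A} and \eqref{D} become
\[
\ell_a^xp_b^y=0,\qquad\bl_bp_b^a=0,\qquad\bl_bp_b^x+\ell_a^xp_b^a=0\qquad(x,y\in O).
\]
If $\bl_b$ and all the $\ell_a^x$ vanish, then $\nu$ is atypical by \eqref{atyp}. Otherwise these equations show that all the $p$'s vanish. Since $\la_a\geq\la_z=\nu_z\geq\la_b+1$, we get $\bc=0$ from \eqref{R}.

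From now on $b=a+1$. For $x\in O$ we write $\ell^x=\ell_a^x=\ell_b^x$ and $\sigma^x=\sigma(a,b;x)=\pm1$.

\emph{Case 2: $\ell^x=0$ for all $x\in O$.} By dominance $a=1$ or $b=n$, and by duality we may assume $a=1$. Then $\la=(\la_1,\la_2,0,\dots,0)$, and $\la_2\geq1$ because $\la$ is typical. Normalize $p_1^2=0$. Then $p_2^1=0$, and \eqref{E}, \eqref{C} and \eqref{D} read
\[
w^x=\bl_1r^x+p_2^x=\bl_2r^x+p_1^x=-\la_2p_2^x,\qquad\bl_1p_1^x=\bl_2p_2^x .
\]
Hence $p_1^x=p_2^x=-r^x$, $w^x=\la_2r^x$ and $(\la_1-\la_2)r^x=0$. For $n=3$ this proves the lemma. For $n\geq4$, equation \eqref{G} with $x=3$ gives $r^y=0$ for $y>3$. With $(x,y)=(4,3)$ it then gives $\bl_2r^3=0$. So $\bc=0$.

\emph{Case 3: $\ell^z\neq0$ for some $z\in O$.} Normalize $p_a^z=0$, and suppose that the resulting cocycle is nonzero. By \eqref{A}, $p_a^x=p_b^x=0$ for all $x\in O$. By \eqref{D}, $p_a^b=p_b^a=:s$, and by \eqref{C}, $w^x=\ell^xs-[x<a]\,r^x$. Now \eqref{A} and \eqref{E} give $(\la_a-\la_b)s=0$ and
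\begin{equation}\label{a}
\bl_ar^x=\bl_br^x=(\ell^x+\sigma^x)s\qquad(x\in O).
\end{equation}
In particular $\la_a=\la_b$. If $n=3$, then \eqref{a} is one linear equation in two unknowns. It is trivial only when $\la=-\one$ or $\nu=0$, so the lemma holds for $n=3$.

Let $n\geq4$, and put $\rho^x=r^x-s$. For distinct $x,y\in O$, equations \eqref{G} and \eqref{H} become
\begin{align}
(\la_y+[y<x])\,\rho^x&=([y<x]-[y<a])\,\rho^y,\label{b}\\
(\ell^x-\ell^y)\,s&=\begin{cases}0&\text{if }\sigma^x=\sigma^y,\\ r^x+r^y&\text{if }x<a<y.\end{cases}\label{c}
\end{align}
We claim that the system \eqref{a}--\eqref{c} forces all $\rho^x$ to vanish. The system is unchanged if we replace $(\la,\nu)$ by $(\nu^\vee,\la^\vee)$ and each index $x$ by $n+1-x$. So if the claim fails, we may assume that $\rho^x\neq0$ for some $x>b$. Take the least such $x$. Then \eqref{b} gives $\la_y=-[y<x]$ for all $y\in O\setminus\{x\}$. There are three possibilities.

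If $x<n$, then $\la_n=0$, so dominance forces $a=1$ and $x=3$. Then $z=3$, so $\la_3>0$. By \eqref{c}, $s=0$, and by \eqref{a}, $r^3=0$. This contradicts $\rho^3\neq0$.

If $x=n$ and there is an index $y$ with $b<y<n$, then $r^y=s$ and $\la_y=-1$. Equations \eqref{a} and \eqref{c} give $\bl_as=0$ and $\bl_ar^n=\bl_ns=0$. Hence $\bl_a\rho^n=0$. So $\la_a=\la_b=-1$ and $\la$ is atypical.

If $x=n=b+1$, then $a>1$ and $\ell^y=0$ for $y<a$, so $z=n$ and $\la_n\neq0$. By \eqref{b}, $r^1=s$, and by \eqref{c}, $r^n=-\bl_ns$. Thus $s\neq0$, and \eqref{a} for the index $1$ gives $\bl_a=-1$. So $\nu$ is atypical.

This proves the claim. Thus $r^x=s\neq0$ for all $x\in O$, and \eqref{a} says that $\la_x=\la_a+[x<a]$. This is type (S1), and the normalized cocycle is determined by $s$.
\end{proof}

\subsection{Existence}\label{sec:exist}
\begin{proof}[Proof of Theorem~\ref{tensor}]
The upper bounds follow from Lemmas~\ref{type2}, \ref{typeB}, \ref{typeI3} and~\ref{typeI2}. It remains to construct the extensions in part (1), using Lemma~\ref{converse} and duality. Let $\mu\in\g^1$, $\xi\in V$ and $y\in V(\la)$.

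For (S1), let $\pi:\Lambda^2\otimes V(\la)\to V(\nu)$ be the projection, and put
\[
\bc(\mu\otimes\xi\otimes y)=\pi(\mu(\xi)\otimes y).
\]
With $a=k+1$ and $b=k+2$, its coefficient is $p_a^b=p_b^a=r^x=1$ and $p_a^x=p_b^x=0$ for $x\in O$. Equations \eqref{E}, \eqref{A}, \eqref{C}, \eqref{G} and \eqref{H} hold with $w^x=\la_x$, so $\bc$ is a cocycle. It can be a coboundary only if all $\ell^x$ vanish and all $\sigma^x$ are equal, that is, only if $\la=0$ or $\nu=-\one$. This covers the typical pairs of type (S1) and the pair with $\la=-\one$.

For (S2) with $i=1$, and for (S3) with $\la=(t,t,t,-t)$, the weight $\gamma$ is the weight of the highest vector $\xi_1\xi_2\xi_3\partial_n$ of $\g^2$. Let $\pi:\g^2\otimes V(\la)\to V(\nu)$ be the projection onto the Cartan product, and put
\[
\bc(\mu\otimes\xi\otimes y)=\pi(\xi\mu\otimes y).
\]
For $n=3$ the coefficient is $p_1^2=p_2^1=0$, $p_1^3=p_2^3=-1$, $r^3=1$. It satisfies \eqref{E}, \eqref{A} and \eqref{C} with $w^3=\la_1$, and it is a coboundary only if $\la=-\one$. For $n=4$ the coefficient is $u_1=u_2=u_3=1$. The only equations of weight $\gamma$ are those in \eqref{B5}, and they hold with $w=t$. In this case there are no nonzero coboundaries.
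\end{proof}

\section{Extensions between simple modules}\label{sec:proof}

\begin{lem}\label{atypsource}
For $k\in\Z$ and $0\neq\nu\in P^+$ we have
\[
\dim\Ext^1(L_k,\cT(\nu))=m(\omega_k,\nu)+[\nu=\omega_{k+1}]+[k=-1\text{ and }\nu=-\one+\e_1+\e_2].
\]
\end{lem}
\begin{proof}
By Lemma~\ref{degone} we may assume that $k\neq0$ and $|\nu|-|\omega_k|\geq2$. Then $\Hom(L_{k-1},\cT(\nu))=0$, so \eqref{deRham} gives an injection
\[
\Ext^1(L_k,\cT(\nu))\hookrightarrow\Ext^1(\cT(\omega_{k-1}),\cT(\nu)).
\]
Here $\omega_{k-1}\neq-\one$ and $|\nu|-|\omega_{k-1}|\geq3$. By Theorem~\ref{tensor}(2), the target vanishes unless $k=-1$ and $\nu=-\one+\e_1+\e_2$, and then it has dimension at most $1$. For this $\nu$ we have $\Ext^1(L_0,\cT(\nu))=0$ by Lemma~\ref{degone}. Hence $\Ext^1(\cT(-\one),\cT(\nu))$ embeds in $\Ext^1(L_{-1},\cT(\nu))$, and it is nonzero by Theorem~\ref{tensor}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
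Part (1) follows from Lemma~\ref{degone} and Theorem~\ref{tensor}, and part (2) from Lemma~\ref{atypsource}. Part (3) is dual to part (2), because $m(\la,\nu)=m(\nu^\vee,\la^\vee)$ and $\omega_{-k}^\vee=\omega_{k-1}$.

For part (4), note that $m(\omega_k,\omega_j)=0$ for all $j,k$ by \eqref{pieri}. So Lemma~\ref{atypsource} gives $\dim\Ext^1(L_k,\cT(\omega_j))=[j=k+1]$ for $j\neq0$. From \eqref{deRham} we get the exact sequence
\[
0\to\Hom(L_k,L_{j+1})\to\Ext^1(L_k,L_j)\to\Ext^1(L_k,\cT(\omega_j))\to\Ext^1(L_k,L_{j+1}).
\]
This proves (4) when $j\neq0$ and $j\neq k+1$. The case $j=0$, $k\neq-1$ follows from $\Ext^1(L_k,L_0)\cong\Ext^1(L_0,L_{-k})$ and $\Ext^1(\C,\C)=0$. In particular $\Ext^1(L_k,L_{k+2})=0$ for all $k$, so the sequence also proves (4) when $j=k+1\neq0$. The remaining case $(k,j)=(-1,0)$ is dual to $(0,1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{loops}]
As observed in \cite{Sh02}, the nilpotent part $N$ of the Euler element acts on any $M\in\widetilde\cF$ as a $\g$-endomorphism, and $M\in\cF$ exactly when $N=0$. So extensions between nonisomorphic simple modules lie in $\cF$. By Theorem~\ref{main} the quiver of $\cF$ has no loops, so $N$ embeds the space of self-extensions of a simple module into $\C$. For typical $\la$, a nonsplit self-extension is obtained by coinducing a nonsplit self-extension of $V(\la)$.

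Let $M$ be a self-extension of $L_k$. By duality we may assume $k\geq0$. Let $z\in M$ have generalized weight $k\e_1$. Then $\partial_1z=0$ for reasons of degree, and $h_{12}z=0$ because $(k+1)\e_1$ is not a weight of $L_k$. Hence $E_{22}z=[\partial_1,h_{12}]z=0$. The Cartan subalgebra of $\fsl(n)$ acts semisimply, so $Nz=0$. Such vectors $z$ generate $M$, and therefore $N=0$.
\end{proof}

\section{Koszulity}\label{sec:koszul}

The Yoneda algebra of the simple objects of a Koszul category is generated in degrees $0$ and $1$ \cite{BGS96}. The blocks of $\cF$ do not have this property.

\begin{theo}\label{koszul}
For $n\geq3$ and any $t\in\C/\Z$, the Yoneda algebra of the simple objects of $\cF_t$ is not generated in degrees $0$ and $1$. In particular, $\cF_t$ is not Koszul for any grading.
\end{theo}
\begin{proof}
Suppose that it is so generated. Then $\Ext^i(L(\la),L(\nu))\neq0$ implies that the quiver has a path of length $i$ from $\la$ to $\nu$.

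Let $n\geq4$, and fix a typical simple module $L=\cT(\la)$ in $\cF_t$. In this paragraph we measure degrees relative to $|\la|$. By Theorem~\ref{main}, an arrow increases $|\cdot|$ by at most $2$, unless it ends at $\omega_0$ or $\omega_1$. So there is a constant $C$ such that every path of length $i$ starting at $\la$ ends in degree at most $2i+C$. Each composition factor $L(\nu')$ of $\cT(\nu)$ has $|\nu'|-|\nu|\geq0$. Thus, by Lemma~\ref{shapiro}, $H_i(\n,L)$ lies in degrees at most $2i+C$. A finite-dimensional graded $\n$-module $Q$ is filtered by trivial modules, so $H_i(\n,L\otimes Q)$ lies in degrees at most $2i+C_Q$, with $C_Q$ independent of $i$.

Let $k\geq3$ be the largest odd integer less than $n$, and let $0\neq x\in\g^k$. Then $[x,x]=0$ and $[x,\n_{\bar0}]=0$, so $\mathfrak k=\n_{\bar0}\oplus\C x$ is a subalgebra. The module $Q=\Ind_{\mathfrak k}^{\n}\C$ is finite-dimensional, and $H_i(\n,L\otimes Q)=H_i(\mathfrak k,L)$. The standard complex shows that the latter space lies in degrees at least $k(i-\dim\n_{\bar0})$. Since $k>2$, it vanishes for large $i$. So $L$ has finite projective dimension over the connected graded algebra $\bU(\mathfrak k)$, and hence over $\bU(\C x)=\C[x]/(x^2)$. This means that $\ker x=xL$. However, $x:\Lambda^{n-k}\otimes V(\la)\to\Lambda^n\otimes V(\la)$ has a nonzero kernel, and this kernel meets $xL$ trivially because $n-k<k$. This is a contradiction.

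Let $n=3$. Choose the representative $t$ with $\operatorname{Re}t\geq4$, and put $M=\cT(t\one)$. Write $\mu\in\g^1=V(\theta)\oplus V$ as a pair $(S,\alpha)$, consisting of a symmetric $3\times3$ matrix and a vector. By equivariance, $[\mu,\mu]\in\g^2$ is a nonzero multiple of $S\alpha$. The variety $S\alpha=0$ has codimension $3$, so the three components of $S\alpha$ form a regular sequence. The cochain complex of $\n$ is their Koszul complex. Hence
\[
H^\bullet(\n,\C)=R:=\C[S,\alpha]/(S\alpha),
\]
with $H^i$ equal to the part of polynomial degree $i$. Filter $M$ by degree. The resulting spectral sequence for $H^\bullet(\n,M^*)$ starts from $R\otimes M^*$, with differential induced by the action of $\g^1$. Its higher differentials vanish for reasons of degree.

Let $f\neq0$ be a functional on the top component $\Lambda^3\otimes V(t\one)$ of $M$. By equivariance, the action of $\mu$ from $\Lambda^2\otimes V(t\one)$ to this component depends only on $\alpha$. In $R$ we have $\det S\neq0$ and $(\det S)\alpha=0$. So $\det S\otimes f$ is a cocycle, and it is not a coboundary because $f$ is supported on the top component. By Lemma~\ref{shapiro},
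\[
\Ext^3\bigl(L(t\one),L((t+2)\one)\bigr)\neq0 .
\]
A path of length $3$ from $t\one$ to $(t+2)\one$ meets only typical weights, so it consists of three arrows from $\cS$. Each of these adds $\e_1+\e_2$ or $\e_2+\e_3$, and no sum of such weights equals $2\cdot\one$. This is again a contradiction.
\end{proof}

\section{Inequivalent blocks}\label{sec:blocks}

Shomron conjectured that the blocks $\widetilde\cF_t$, $t\notin\Z$, are all equivalent \cite{Sh02}. By Theorem~\ref{main}, their quivers are translates of one another, except that for $n=4$ the half-integral block has additional arrows. Even so, the conjecture fails in every rank.

\begin{theo}\label{shomron}
Let $n\geq3$ and $t_0=-1/(n-1)$. For all $s$ outside a countable subset of $\C$, the block $\cF_s$ is not equivalent to $\cF_{t_0}$, and $\widetilde\cF_s$ is not equivalent to $\widetilde\cF_{t_0}$.
\end{theo}

For the rest of this section $t\notin\Z$. The simple modules of $\widetilde\cF_t$ are free over $\bU(\g^{-1})$, and hence so are all its objects. Thus $M\mapsto M^{\g^{-1}}$ is an exact functor on $\widetilde\cF_t$, and it sends $L(\la)$ to $V(\la)$.

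Put $K(\la)=\Ind_{\g^\leq}^{\g}V(\la)=\bU(\n)\otimes V(\la)$. The functor $\Hom(K(\la),-)$ is exact on $\cF_t$, and its dimension is the multiplicity of $L(\la)$. Dividing $K(\la)$ by the submodule generated by its components of sufficiently large degree gives an object of $\cF_t$ with top $L(\la)$, and does not change $K(\la)$ in a given range of degrees. So the modules $K(\la)$ serve as projective covers.

We call a triple $(\la,\kappa,\nu)$ \emph{linked} if there are modules $M'\subset M$ in $\cF_t$, with tops $L(\kappa)$ and $L(\la)$ respectively, such that $L(\nu)$ is a composition factor of $M'$. This property is preserved by equivalences. By the previous paragraph, it holds exactly when some composite $K(\nu)\to K(\kappa)\to K(\la)$ is nonzero.

\begin{lem}\label{linked}
Let $\la=t\one+\e_1+\e_2$. The triple $(\la,\la+\e_1,\la+2\e_1)$ is linked if and only if $t\neq t_0$.
\end{lem}
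\begin{proof}
We use the notation of the proof of Lemma~\ref{type2}, with $a=1$. The top $E_{11}$-eigenspace of each $V(\la+j\e_1)$ is the same $\fgl'$-module $Y$. It is the natural module of $\fsl(n-1)$, and $Z$ acts on it by $z=(n-1)t+1$. The top $E_{11}$-eigenspace of $\g^1\otimes V(\la+j\e_1)$ is $\xi_1\fgl'\otimes Y$.

Let $A_i$ and $A^i$ be dual bases of $\fsl(n-1)$, and let $C\neq0$ be the eigenvalue of $\sum A_iA^i$ on $Y$. The $\fgl'$-maps $Y\to\xi_1\fgl'\otimes Y$ are spanned by $y\mapsto\xi_1Z\otimes y$ and $y\mapsto\sum\xi_1A_i\otimes A^iy$. A vector of $\g^1\otimes V(\la+j\e_1)$ is killed by $\g^{-1}$ exactly when its image in $\cT(\la+j\e_1)$ is zero, and the image of $\xi_1E\otimes y$ is $\xi_1\otimes Ey$. So, up to a scalar, the only map $K(\la+(j+1)\e_1)\to K(\la+j\e_1)$ is given on $Y$ by
\[
y\mapsto C\,\xi_1Z\otimes y-z\sum_i\xi_1A_i\otimes A^iy .
\]
The elements of $\xi_1\fgl'$ anticommute. Hence the composite of two such maps is
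\[
y\mapsto z^2\sum_{i<k}(\xi_1A_i)(\xi_1A_k)\otimes[A^k,A^i]\,y ,
\]
which is nonzero exactly when $z\neq0$.
\end{proof}

\begin{lem}\label{scalar}
The vertices of $\cF_t$ with exactly two outgoing arrows are the multiples of $\one$.
\end{lem}
\begin{proof}
The multiples of $\one$ have two outgoing arrows by Theorem~\ref{main}. Suppose that $\la_i>\la_{i+1}$. By \eqref{pieri}, there are arrows from $\la$ with differences $\theta$ and $\e_{i+1}$ if $i<n-1$, and with differences $\theta$ and $\e_1$ if $i=n-1$. For $n\geq4$ there is a third arrow. Its difference is $\e_2+\e_3-\e_n$ if $i=1$, it is $\e_1+\e_{i+1}-\e_n$ if $1<i<n-1$, and it is $\e_1+\e_2-\e_{n-1}$ if $i=n-1$. For $n=3$, a third arrow comes from the other value of $i$ if $\la_1>\la_2>\la_3$, and from (S2) otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{shomron}]
Let $U=\C\setminus\Z$ if $n\neq4$, and $U=\C\setminus\frac12\Z$ if $n=4$. Then $t_0\in U$. For $t\in U$, let $\iota(t)$ be the number of sequences of vertices $t\one\to\la\to\kappa\to\nu$, joined by arrows, such that $(\la,\kappa,\nu)$ is linked. By Theorem~\ref{main}, the finitely many sequences to be considered are the same for all $t\in U$, up to translation by multiples of $\one$.

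Under such a translation, $\Hom(K(\kappa),K(\la))$ is the kernel of a matrix that depends polynomially on $t$. Its dimension is the multiplicity of $L(\kappa)$ in $K(\la)$. This is determined by characters, so it is constant on $U$. Consequently, a triple that is linked for one $t\in U$ is linked for all but finitely many $t\in U$. So $\iota$ takes its maximal value outside a finite subset of $U$.

The weights $t\one$, $t\one+\e_1+\e_2$, $t\one+2\e_1+\e_2$ and $t\one+3\e_1+\e_2$ form a path. By Lemma~\ref{linked}, $\iota(t_0)$ is not maximal. For $s$ outside a countable set, $s\in U$ and $\iota(s+j)$ is maximal for all $j\in\Z$. By Lemma~\ref{scalar}, an equivalence $\cF_{t_0}\to\cF_s$ would send $L(t_0\one)$ to some $L((s+j)\one)$, and would give $\iota(t_0)=\iota(s+j)$. So no such equivalence exists.

It remains to show that an equivalence of the larger blocks restricts to one of the smaller blocks. We claim that $M\in\widetilde\cF_t$ lies in $\cF_t$ exactly when no subquotient of $M$ is a nonsplit self-extension of a simple module. The condition is necessary, since the quiver of $\cF$ has no loops. Conversely, suppose that the endomorphism $N$ from the proof of Corollary~\ref{loops} is nonzero on $M$. By exactness it is nonzero on $M^{\g^{-1}}$, which therefore contains a nonsplit self-extension $X$ of some $V(\la)$. The submodule generated by $X$ has $X$ as its lowest component. It maps onto $\Coind_{\g^\geq}^\g X$, which is a nonsplit self-extension of $L(\la)$. This proves the claim and the theorem.
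\end{proof}

\end{document}
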